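\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CP}{\mathcal{C}}
\newcommand{\PTP}{\mathfrak{S}^{\pitchfork}}
\newcommand{\Poin}{\mathsf{Poin}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Whitney Numbers and the Fishburn--Trotter Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

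\begin{document}

\begin{abstract}
In 1992 Fishburn and Trotter asked for the largest number of linear extensions of a poset with $n$ elements and $k$ comparable pairs. When $k$ is a fixed proportion of $\binom n2$, this maximum and the corresponding minimum have been known only up to factors exponential in $n$. We determine
\begin{itemize}
\item both extremes up to a factor $3n$, for every $n$ and $k$,
\item both extremes exactly, with all extremal posets, on a three-parameter family of pairs $(n,k)$, and
\item both exponential growth rates, at every density.
\end{itemize}
The main step bounds the number of linear extensions by a product of Gamma values formed from the roots of the chain polynomial. It is proved by an injection on the transverse permutations that Dorpalen-Barry, Kim and Reiner introduced to interpret the Whitney numbers of a poset cone.
\end{abstract}

\maketitle

\section{Introduction}

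A \emph{linear extension} of a poset $P$ on $[n]:=\{1,2,\ldots,n\}$ is a listing of $[n]$ in which $i$ precedes $j$ whenever $i<_Pj$. Let $e(P)$ count the linear extensions, and let $\comp(P)$ and $\inc(P)$ count the comparable and the incomparable pairs, so that $\comp(P)+\inc(P)=\binom n2$. Our subject is the pair of extremal functions
\[
e^+(n,k):=\max\{e(P):\comp(P)=k\},\qquad e^-(n,k):=\min\{e(P):\comp(P)=k\}.
\]

The problem of finding $e^+(n,k)$ was posed by Fishburn and Trotter \cite{FT}. They proved that the maximizers are semiorders, solved the problem for $k\le n$, and treated a few further cases. McDiarmid, Penman and Iliopoulos \cite{MPI} took up the dense range $k\sim\delta\binom n2$ with $0<\delta<1$, and showed that
\begin{equation}\label{MPI-bounds}
e^+(n,k)=n!\,2^{-\Theta(n)},\qquad e^-(n,k)=2^{\Theta(n)}.
\end{equation}
Their upper and lower constants do not agree, and we know of no later improvement.

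Our tool comes from the work of Dorpalen-Barry, Kim and Reiner \cite{DKR} on the cone
\[
\K_P:=\{y\in\R^n: y_i<y_j\text{ whenever }i<_Pj\}.
\]
This cone contains $e(P)$ chambers of the braid arrangement. A theorem of Zaslavsky \cite{Zas} therefore expresses $e(P)$ as the sum of the \emph{Whitney numbers} of the cone, which are the coefficients of its \emph{Poincar\'e polynomial} $\Poin(P,t)$. It is shown in \cite{DKR} that these numbers count a set $\PTP(P)$ of \emph{$P$-transverse permutations} by their cycles:
\begin{equation}\label{Z-defn}
Z_P(\theta):=\theta^n\Poin(P,1/\theta)=\sum_{\tau\in\PTP(P)}\theta^{\cyc(\tau)},\qquad Z_P(1)=e(P).
\end{equation}
The parameter $\theta$ connects $e(P)$ to something known, since $Z_P(\theta)\sim\theta^n$ as $\theta\to\infty$. We will bound $e(P)$ by controlling each step $\theta\mapsto\theta+1$.

Two families of posets suggest the answer. For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell)$ of $n$, put
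\[
\lambda!:=\lambda_1!\cdots\lambda_\ell!,\qquad m(\lambda):=\binom{\lambda_1}2+\cdots+\binom{\lambda_\ell}2 .
\]
A \emph{weak order} of type $\lambda$ is an ordinal sum of antichains of sizes $\lambda_i$, taken in any order. It has $m(\lambda)$ incomparable pairs and $\lambda!$ linear extensions. A \emph{disjoint union of chains} of sizes $\lambda_i$ has $m(\lambda)$ comparable pairs and $n!/\lambda!$ linear extensions.

The best choice of $\lambda$ turns out to have the shape $(a,\ldots,a,b)$. Given $n\ge1$ and a real number $0\le m\le\binom n2$, there are a unique integer $r\ge1$ and unique real numbers $a>b\ge0$ with
\begin{equation}\label{rab}
ra+b=n,\qquad r\binom a2+\binom b2=m;
\end{equation}
here $r=\lfloor n^2/(n+2m)\rfloor$. Define
\[
F(n,m):=\Gamma(a+1)^r\,\Gamma(b+1).
\]
Our {\bf main results} are the following two theorems.

\begin{thm}\label{main-thm}
Every poset $P$ on $[n]$ satisfies
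\[
\frac{n!}{F(n,\comp(P))}\ \le\ e(P)\ \le\ F(n,\inc(P)).
\]
The upper bound is an equality exactly for the weak orders of type $(a^r,b)$, and the lower bound exactly for the disjoint unions of chains of sizes $(a^r,b)$. In each case $r,a,b$ are given by \eqref{rab}, and a part $b=0$ is omitted.
\end{thm}

For example, $e^+(n,b(n-b))=b!\,(n-b)!$ for all $0\le b\le n$. The partition $(5,5,2)$ gives $e^+(12,45)=28800$ and $e^-(12,21)=16632$.

To handle every $k$, call $\lambda$ \emph{balanced} if any two of its parts differ by at most one. Call it \emph{nearly balanced} if this holds after its last part is discarded.

\begin{thm}\label{all-k-thm}
Fix integers $n\ge 1$ and $0\le m\le\binom n2$. Let $\nu$ be the nearly balanced partition of $n$ for which $m(\nu)$ is largest subject to $m(\nu)\le m$. Let $E$ be either of the numbers $e^+\!\left(n,\binom n2-m\right)$ and $n!/e^-(n,m)$.
\begin{itemize}
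\item[(a)] One has $\nu!\le E\le 3n\cdot\nu!$.
\item[(b)] If $m=m(\nu)$, and $\nu$ is balanced or has the form $(a,\ldots,a,b)$, then $E=\nu!$.
\end{itemize}
\end{thm}

\noindent
In particular, we obtain both constants in \eqref{MPI-bounds}. For $0<\gamma<1$ let $r=\lfloor1/\gamma\rfloor$, let $a>b\ge0$ satisfy $ra+b=1$ and $ra^2+b^2=\gamma$, and put $c(\gamma):=a^{ra}b^b$, with $0^0=1$.

\begin{coro}\label{rate-coro}
If $k/\binom n2\to\delta\in(0,1)$ as $n\to\infty$, then
\[
\left(\frac{e^+(n,k)}{n!}\right)^{1/n}\longrightarrow c(1-\delta),\qquad e^-(n,k)^{1/n}\longrightarrow\frac1{c(\delta)}.
\]
\end{coro}

\noindent
Thus the Fishburn--Trotter problem is solved up to a linear factor for all $(n,k)$, and exactly in the cases of Theorem~\ref{all-k-thm}(b). We do not find the exact value in the other cases.

Here is the plan of the paper.
\vskip.1in

Section~\ref{sect:prelim} recalls transverse permutations, along with the other main outside ingredient, Reiher's clique density theorem \cite{Reiher}.

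Section~\ref{sect:upper} compares the Whitney numbers with the \emph{chain polynomial} $C_P(x):=\sum_S x^{\#S}$, where $S$ runs over all chains of $P$, including the empty one.

\begin{thm}\label{chain-thm}
For any poset $P$ on $[n]$, the difference
\[
Z_P(\theta+1)-C_P(1/\theta)\,Z_P(\theta)
\]
is a polynomial in $\theta$ with nonnegative coefficients. If $C_P(x)=\prod_i(1+\alpha_ix)$ over $\mathbb C$, then for all $\theta>0$,
\[
Z_P(\theta)\le\prod_i\frac{\Gamma(\theta+\alpha_i)}{\Gamma(\theta)},\qquad\text{and in particular}\qquad e(P)\le\prod_i\Gamma(1+\alpha_i).
\]
Equality holds if and only if $P$ is a weak order.
\end{thm}

Section~\ref{sect:lower} proves a dual bound for the \emph{antichain polynomial} $A_P(x)$, defined in the same way with antichains in place of chains. It then deduces Theorem~\ref{main-thm}.

\begin{thm}\label{antichain-thm}
If $P$ is a poset on $[n]$ and $A_P(x)=\prod_i(1+\beta_ix)$, then
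\[
e(P)\ge\frac{n!}{\prod_i\Gamma(1+\beta_i)},
\]
with equality if and only if $P$ is a disjoint union of chains.
\end{thm}

Section~\ref{sect:integers} passes from real part sizes to integers, proving Theorem~\ref{all-k-thm} and Corollary~\ref{rate-coro}.

Finally, we mention some related bounds; many more are surveyed by Chan and Pak \cite{ChanPak}. The entropy bounds of Kahn and Kim \cite{KK} locate $e(P)$ within a factor $n^n/n!$, which is exponential and so does not decide the constants in \eqref{MPI-bounds}. For two-dimensional $P$, Theorem~\ref{antichain-thm} follows from Theorem~\ref{chain-thm} by Sidorenko's inequality $e(P)e(\overline P)\ge n!$ for complementary posets \cite{Sid}; see \cite{BBS,GG} for other proofs of that inequality. A general poset has no complement, and in Section~\ref{sect:lower} the Gamma product takes the place of $e(\overline P)$.

\section{Transverse permutations and independence polynomials}\label{sect:prelim}

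\subsection{Preliminaries on transverse permutations}

\begin{defn}
Let $P$ be a finite poset and $\tau$ a permutation of its elements. The directed graph $D(P,\tau)$ has the cycles of $\tau$ as its vertices. It has an arc $\gamma\to\gamma'$ whenever $i<_Pj$ for some $i$ in $\gamma$ and $j$ in $\gamma'$; loops are allowed. Call $\tau$ \emph{$P$-transverse} if $D(P,\tau)$ is acyclic, and so in particular has no loops.
\end{defn}

Equivalently, $\tau$ has a \emph{witness}, that is, a point $y\in\K_P$ which is constant on each cycle of $\tau$; see \cite[\S2.2]{DKR}. Two consequences will be used below. Every cycle of a transverse permutation is an antichain. Also, replacing some of its cycles by fixed points leaves it transverse, since the witness still works.

\begin{thm}[{\cite[Theorem 1.1]{DKR}}]\label{DKR-thm}
Equation \eqref{Z-defn} holds for every finite poset $P$. In particular, there are exactly $e(P)$ transverse permutations.
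\end{thm}

The identity is always transverse, so $Z_P$ is monic of degree $n$.

\begin{ex}\label{weak-ex}
For a weak order of type $\lambda$, a permutation is transverse if and only if it preserves each of the antichains in the ordinal sum. Hence
\[
Z_P(\theta)=\prod_i\theta(\theta+1)\cdots(\theta+\lambda_i-1)=\prod_i\frac{\Gamma(\theta+\lambda_i)}{\Gamma(\theta)},\qquad C_P(x)=\prod_i(1+\lambda_ix).
\]
\end{ex}

\subsection{A Gamma product for graphs}

For a graph $G$, let $I_G(x):=\sum_Sx^{\#S}$, summed over its independent sets $S$. If $\Comp(P)$ and $\Inc(P)$ denote the comparability and incomparability graphs of $P$, then $C_P=I_{\Inc(P)}$ and $A_P=I_{\Comp(P)}$.

\begin{defn}
Write $I_G(x)=\prod_i(1+\alpha_ix)$. For $\theta>0$, set
\[
B_\theta(G):=\prod_i\frac{\Gamma(\theta+\alpha_i)}{\Gamma(\theta)},\qquad B(G):=B_1(G).
\]
\end{defn}

Since $I_G$ has no positive root, no $\alpha_i$ is a negative real number, so the product is finite and nonzero. If $G$ has $n$ vertices then $\sum_i\alpha_i=n$. As $N\to\infty$,
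\[
\prod_{j=0}^{N-1}\left(1+\frac{\alpha}{\theta+j}\right)=\frac{\Gamma(\theta+\alpha+N)}{\Gamma(\theta+N)}\cdot\frac{\Gamma(\theta)}{\Gamma(\theta+\alpha)}\sim N^\alpha\frac{\Gamma(\theta)}{\Gamma(\theta+\alpha)}.
\]
Multiplying over $\alpha=\alpha_i$ gives
\begin{equation}\label{B-limit}
B_\theta(G)=\lim_{N\to\infty}N^n\prod_{j=0}^{N-1}I_G\!\left(\frac1{\theta+j}\right)^{-1}.
\end{equation}
In particular, $B_\theta(G)$ is a positive real number.

\subsection{The function $F$ and the clique density theorem}

Fix $n$ and $r$, and let $b$ decrease from $n/(r+1)$ to $0$, with $a=(n-b)/r$. The quantity $m=r\binom a2+\binom b2$ satisfies
\begin{equation}\label{dm}
\frac{dm}{db}=-(a-b).
\end{equation}
So $n+2m$ increases strictly from $n^2/(r+1)$ to $n^2/r$. This proves the existence and uniqueness claimed in \eqref{rab}, and shows that $F(n,m)$ is continuous in $m$. With $\psi=\Gamma'/\Gamma$, on each such range one has
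\begin{equation}\label{slope}
\frac{d}{dm}\log F(n,m)=\frac{\psi(a+1)-\psi(b+1)}{a-b}=\sum_{j\ge1}\frac1{(j+a)(j+b)}.
\end{equation}
Hence $F(n,m)$ increases with $m$.

The next theorem was conjectured by Lov\'asz and Simonovits \cite{LS}. The cases $h=3$ and $h=4$ are due to Razborov \cite{Raz} and Nikiforov \cite{Nik}.

\begin{thm}[Reiher \cite{Reiher}]\label{Reiher-thm}
Let $r\ge1$ be an integer, and let $a\ge b\ge0$ be real numbers with $ra+b=n$. For every $h\ge3$, a graph with $n$ vertices and at least $\binom r2a^2+rab$ edges has at least
\[
\binom rha^h+\binom r{h-1}a^{h-1}b
\]
cliques of size $h$.
\end{thm}

\noindent
In \cite{Reiher} the bound is written as $\binom{r+1}h\left(\frac n{r+1}\right)^h(1+\xi)^{h-1}(1-(h-1)\xi)$, where $a=\frac{n(1+\xi)}{r+1}$. It holds for every $n$, with no error term.

\begin{coro}\label{B-F}
If $G$ has $n$ vertices and $m$ edges, then $B(G)\le F(n,m)$. Equality holds if and only if $I_G(x)=(1+ax)^r(1+bx)$, with $r,a,b$ as in \eqref{rab}.
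\end{coro}

\begin{proof}
Let $J(x):=(1+ax)^r(1+bx)$. The complement of $G$ has $\binom n2-m=\binom r2a^2+rab$ edges. By Theorem~\ref{Reiher-thm}, the polynomial $I_G-J$ has nonnegative coefficients. The computation behind \eqref{B-limit} applies to $J$ as well, and gives
\[
\frac{B(G)}{F(n,m)}=\prod_{j\ge1}\frac{J(1/j)}{I_G(1/j)}.
\]
Each factor is at most $1$, and is less than $1$ unless $I_G=J$.
\end{proof}

\section{Cutting cycles along a chain: proof of Theorem~\ref{chain-thm}}\label{sect:upper}

We first interpret $Z_P(\theta+1)$ as a generating function for certain pairs. We then inject the objects counted by $C_P(1/\theta)Z_P(\theta)$ into these pairs.

\subsection{Shifting the parameter}

\begin{defn}
Let $\rho$ be a permutation of a subset of $[n]$, and let $U_\rho$ be the complementary subset. Call $\rho$ \emph{admissible} if its extension $\hat\rho$ by the identity on $U_\rho$ is $P$-transverse. In that case, define a poset $Q_\rho$ on $U_\rho$ by setting $u<v$ when $D(P,\hat\rho)$ has a nonempty directed path from $(u)$ to $(v)$.
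\end{defn}

\begin{ex}
Let $P$ be the poset on $[4]$ with relations $1<2$ and $3<4$. The cycle $\rho=(1,4)$ is admissible, with $U_\rho=\{2,3\}$. The path $(3)\to(1,4)\to(2)$ gives $3<2$ in $Q_\rho$, although $2$ and $3$ are incomparable in $P$.
\end{ex}

\begin{lem}\label{quotient-lem}
Let $\rho$ be admissible and let $\omega$ be a permutation of $U_\rho$. The permutation $\rho\omega$ of $[n]$ is $P$-transverse if and only if $\omega$ is $Q_\rho$-transverse.
\end{lem}

\begin{proof}
The graph $D(P,\rho\omega)$ arises from the acyclic graph $D(P,\hat\rho)$ by merging the vertices $(u)$ that belong to a common cycle of $\omega$. Each arc of $D(Q_\rho,\omega)$ therefore gives a nonempty walk in $D(P,\rho\omega)$ with the same endpoints. So a closed walk in the former graph gives one in the latter.

Conversely, a closed walk in $D(P,\rho\omega)$ must visit a cycle of $\omega$, because $D(P,\hat\rho)$ is acyclic. Cut the walk at all such visits. Each piece runs from a cycle $\gamma$ of $\omega$ to a cycle $\gamma'$ of $\omega$, through cycles of $\rho$ only. It lifts to a path in $D(P,\hat\rho)$ from some $(u)$ with $u\in\gamma$ to some $(v)$ with $v\in\gamma'$. Hence $\gamma\to\gamma'$ is an arc of $D(Q_\rho,\omega)$, and these arcs form a closed walk.
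\end{proof}

\begin{prop}\label{shift-prop}
For any poset $P$ on $[n]$,
\[
Z_P(\theta+1)=\sum_{\rho\text{ admissible}}\theta^{\cyc(\rho)}\,e(Q_\rho).
\]
\end{prop}

\begin{proof}
Expand $(\theta+1)^{\cyc(\tau)}$ by choosing a subset of the cycles of $\tau$. The chosen cycles form an admissible $\rho$, of weight $\theta^{\cyc(\rho)}$, and the others form a permutation $\omega$ of $U_\rho$. For fixed $\rho$, Lemma~\ref{quotient-lem} says that the $\omega$ which occur are the $Q_\rho$-transverse permutations. By Theorem~\ref{DKR-thm} applied to $Q_\rho$, there are $e(Q_\rho)$ of them.
\end{proof}

\subsection{The injection}

Let $\tau\in\PTP(P)$, and let $S=\{s_1<_P\cdots<_Ps_h\}$ be a chain. The cycles of $\tau$ are antichains, so the $s_i$ lie in $h$ different cycles. Write the cycle through $s_i$ as a word that begins with $s_i$:
\[
w_i:=[s_i,\tau(s_i),\tau^2(s_i),\ldots].
\]
Let $\rho$ consist of the remaining cycles, and let $\sigma:=w_1w_2\cdots w_h$ be the concatenation. Put $\Phi(\tau,S):=(\rho,\sigma)$.

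\begin{ex}
Let $P$ consist of the chains $1<2$ and $3<4<5$. For $\tau=(1,3)(4)(2,5)$ and $S=\{3,5\}$, one gets $\rho=(4)$ and $\sigma=[3,1,5,2]$.
\end{ex}

To undo $\Phi$, we cut a word into maximal antichain segments. These are the \emph{Levels} of \cite[\S3.2]{DKR}.

\begin{lem}\label{inject-lem}
The word $\sigma$ is a linear extension of $Q_\rho$, and the map $\Phi$ is injective.
\end{lem}

\begin{proof}
Let $y$ be a witness for $\tau$. It is also a witness for $\hat\rho$, so $\rho$ is admissible, and $u<v$ in $Q_\rho$ implies $y_u<y_v$. Now $y$ is constant on each $w_i$, and $y_{s_1}<\cdots<y_{s_h}$. Thus $y$ weakly increases along $\sigma$, and $u<v$ in $Q_\rho$ forces $u$ to precede $v$.

Each $w_i$ is an antichain of $P$. For $i<h$, the letter that follows $w_i$ is $s_{i+1}$, which is comparable to the letter $s_i$ of $w_i$. So $w_1$ is the longest prefix of $\sigma$ that is an antichain of $P$, then $w_2$ is the longest such prefix of what remains, and so on. Hence $\sigma$ determines the words $w_i$. Together with $\rho$, these determine $\tau$ and $S$.
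\end{proof}

\subsection{Proof of Theorem~\ref{chain-thm}}

In the notation of Section~\ref{sect:prelim}, the statement reads as follows.

\vskip.1in
\noindent{\bf Theorem~\ref{chain-thm}.}
{\it The difference $Z_P(\theta+1)-C_P(1/\theta)Z_P(\theta)$ is a polynomial with nonnegative coefficients. For all $\theta>0$ one has $Z_P(\theta)\le B_\theta(\Inc(P))$, with equality if and only if $P$ is a weak order.}
\vskip.1in

\begin{proof}
The product $C_P(1/\theta)Z_P(\theta)$ is the sum of $\theta^{\cyc(\tau)-\#S}$ over all pairs $(\tau,S)$. When $\Phi(\tau,S)=(\rho,\sigma)$, this exponent equals $\cyc(\rho)$. By Proposition~\ref{shift-prop} and Lemma~\ref{inject-lem}, the difference is therefore the sum of $\theta^{\cyc(\rho)}$ over those pairs $(\rho,\sigma)$, with $\sigma$ a linear extension of $Q_\rho$, that lie outside the image of $\Phi$. This proves the first assertion.

It follows that for $\theta>0$ the sequence
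\[
z_N:=Z_P(\theta+N)\prod_{j=0}^{N-1}C_P\!\left(\frac1{\theta+j}\right)^{-1},\qquad N=0,1,2,\ldots
\]
is weakly increasing. It starts at $Z_P(\theta)$. Since $Z_P$ is monic of degree $n$, its limit is $B_\theta(\Inc(P))$ by \eqref{B-limit}. This proves the inequality.

Weak orders give equality by Example~\ref{weak-ex}. If $P$ is not a weak order, then it has elements $u<_Pv$ and an element $w$ incomparable to both. Let $\rho$ be the identity on $[n]\setminus\{u,v,w\}$, so that $Q_\rho$ is the subposet induced on $\{u,v,w\}$. Its linear extension $\sigma=[w,u,v]$ cuts into the segments $[w,u]$ and $[v]$, whose first letters do not form a chain. So $(\rho,\sigma)$ is not in the image of $\Phi$. Then $z_1>z_0$, and the inequality is strict.
\end{proof}

\begin{ex}
Let $P$ be the poset on $[4]$ with relations $1<3$, $2<3$ and $2<4$. Here $Z_P(\theta)=\theta^4+3\theta^3+\theta^2$ and $C_P(x)=(1+x)(1+3x)$. One finds
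\[
Z_P(\theta+1)-C_P(1/\theta)Z_P(\theta)=2\theta+2,\qquad e(P)=5<1!\cdot3!.
\]
\end{ex}

\section{The chain polytope and proofs of Theorems~\ref{antichain-thm} and \ref{main-thm}}\label{sect:lower}

The \emph{chain polytope} of $P$ is
\[
\CP(P):=\Big\{y\in\R_{\ge0}^n:\ \sum_{v\in S}y_v\le1\text{ for every chain }S\Big\}.
\]
Stanley \cite{Stanley} proved that its volume is $e(P)/n!$. The next lemma uses $B$ to produce a point of this polytope.

\begin{lem}\label{clique-lem}
If $K$ is a clique in a graph $G$, then $\sum_{v\in K}B(G-v)\le B(G)$.
\end{lem}

\begin{proof}
Assume $K\ne\varnothing$. For $v\in K$, put
\[
W_v(N):=\prod_{j=1}^N\frac{I_G(1/j)}{I_{G-v}(1/j)}\ \ge\ 1 .
\]
By \eqref{B-limit}, $W_v(N)/N$ tends to $B(G-v)/B(G)$. So it suffices to show that
\begin{equation}\label{urn}
\sum_{v\in K}\big(W_v(N)-1\big)\le N\qquad\text{for all }N\ge0.
\end{equation}
This is clear for $N=0$. Suppose that $N\ge1$ and that it holds for $N-1$.

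Let $G_v$ be obtained from $G$ by deleting $v$ and its neighbors. For $v\in K$ this is an induced subgraph of $G-K$, so the number $q_v:=I_{G_v}(1/N)/I_{G-K}(1/N)$ lies in $(0,1]$. Put $q:=\sum_{v\in K}q_v$. An independent set meets $K$ at most once, which gives
\[
I_G(1/N)=\Big(1+\frac qN\Big)I_{G-K}(1/N),\qquad I_{G-v}(1/N)=\Big(1+\frac{q-q_v}N\Big)I_{G-K}(1/N).
\]
Therefore
\[
\sum_{v\in K}\big(W_v(N)-W_v(N-1)\big)=\sum_{v\in K}\frac{q_v\,W_v(N-1)}{N+q-q_v}
\le\frac{q+\sum_{v\in K}q_v\big(W_v(N-1)-1\big)}{N+q-1}\le1 .
\]
The last step uses $q_v\le1$ and the inductive hypothesis. This proves \eqref{urn}.
\end{proof}

We combine this with a pyramid argument borrowed from Meyer's proof \cite{Meyer} of the volume product inequality for unconditional convex bodies. At the vertices of $\CP(P)$, inequality \eqref{pyramid} below is due to Edelman, Hibi and Stanley \cite{EHS}.

\vskip.1in
\noindent{\bf Theorem~\ref{antichain-thm}.}
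{\it For any poset $P$ on $[n]$, one has $e(P)\,B(\Comp(P))\ge n!$, with equality if and only if $P$ is a disjoint union of chains.}
\vskip.1in

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. The facet $y_v=0$ of $\CP(P)$ is $\CP(P-v)$. For any $z\in\CP(P)$, the pyramid over this facet with apex $z$ has volume $z_v\,e(P-v)/n!$. These $n$ pyramids lie in $\CP(P)$ and have disjoint interiors, so
\begin{equation}\label{pyramid}
\sum_{v}z_v\,e(P-v)\le e(P).
\end{equation}
Let $G=\Comp(P)$. Its cliques are the chains of $P$, so Lemma~\ref{clique-lem} says that $z_v:=B(G-v)/B(G)$ defines a point of $\CP(P)$. Hence
\[
e(P)B(G)\ \ge\ \sum_ve(P-v)\,B(G-v)\ \ge\ n\cdot(n-1)!.
\]

For a disjoint union of chains of sizes $\lambda_i$, one has $B(G)=\lambda!$ and equality holds. Conversely, the last display shows that equality for $P$ forces equality for every induced subposet. Suppose that $G$ has an induced path $H$ on three vertices. The subposet on these vertices has two linear extensions. But $H$ is also the incomparability graph of a two-element chain together with an isolated point, so $B(H)>3$ by Theorem~\ref{chain-thm}. Since $2B(H)>3!$, equality fails. So equality forces $G$ to be a disjoint union of cliques.
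\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Theorems~\ref{chain-thm} and \ref{antichain-thm} and Corollary~\ref{B-F} give
\[
\frac{n!}{F(n,\comp(P))}\le\frac{n!}{B(\Comp(P))}\le e(P)\le B(\Inc(P))\le F(n,\inc(P)).
\]
The last two inequalities are both equalities exactly when $P$ is a weak order whose type $\lambda$ satisfies $\prod_i(1+\lambda_ix)=(1+ax)^r(1+bx)$. This means that $\lambda=(a^r,b)$. The same reasoning applies to the first two inequalities, with disjoint unions of chains.
\end{proof}

\begin{rem}
The proof of Corollary~\ref{B-F} works for every $B_\theta$. So among posets with the same numbers of elements and of comparable pairs, a weak order of type $(a^r,b)$ maximizes $\Poin(P,t)$ for all $t>0$ at once. At $t=1$ there is also an independent check on Theorem~\ref{chain-thm}: apply Lemma~\ref{clique-lem} to the clique of $\Inc(P)$ formed by the minimal elements, and use induction.
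\end{rem}

\section{Nearly balanced partitions and proofs of Theorem~\ref{all-k-thm} and Corollary~\ref{rate-coro}}\label{sect:integers}

When $r$ is large and $a$ is far from an integer, $F(n,m)$ can exceed $\nu!$ by much more than a factor $n$. We remove this loss by deleting vertices of large degree before applying Theorem~\ref{main-thm}.

The maximum and the minimum are treated together. Throughout this section, the pair $(f(P),G(P))$ stands for either
\[
\big(e(P),\ \Inc(P)\big)\qquad\text{or}\qquad\big((\#P)!/e(P),\ \Comp(P)\big).
\]
Thus $E$ is the largest value of $f(P)$ when $G(P)$ has $n$ vertices and $m$ edges. In both cases, Theorem~\ref{main-thm} says that $f(P)\le F(n,m)$.

\subsection{Deleting an element}

\begin{lem}\label{delete-lem}
If $v$ has degree $d$ in $G(P)$, then $f(P)\le(d+1)f(P-v)$.
\end{lem}

\begin{proof}
In the first case, consider inserting $v$ into a linear extension of $P-v$. It must go after the last element below it and before the first element above it. Everything between these limits is incomparable to $v$, so at most $d+1$ positions are available.

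In the second case, $1/f(P)=\vol\CP(P)$. Let $0\le t\le1$. Take a point of $\CP(P-v)$, multiply the $d$ coordinates comparable to $v$ by $1-t$, and set $y_v=t$. The result lies in $\CP(P)$. Hence
\[
\vol\CP(P)\ge\vol\CP(P-v)\int_0^1(1-t)^d\,dt=\frac{\vol\CP(P-v)}{d+1}.\qedhere
\]
\end{proof}

\subsection{The list of nearly balanced partitions}

A nearly balanced partition $\lambda$ of $n$ with $\ell\ge2$ parts is determined by $\ell$ and its last part, which can be any of $1,2,\ldots,\lfloor n/\ell\rfloor$. Form $\lambda^+$ by adding $1$ to $\lambda_{\ell-1}$ and subtracting $1$ from $\lambda_\ell$, then sorting and discarding any zero. The result is again nearly balanced. If $\lambda_\ell=1$, it is the balanced partition with $\ell-1$ parts. So iterating $\lambda\mapsto\lambda^+$ lists all nearly balanced partitions, from $(1^n)$ to $(n)$.

The largest part weakly increases along the list. With $u:=\lambda_{\ell-1}+1\le\lambda_1^+$, one has
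\begin{equation}\label{step}
m(\lambda^+)-m(\lambda)=u-\lambda_\ell\ge1,\qquad
\log\frac{\lambda^+!}{\lambda!}=\log\frac u{\lambda_\ell}\ \ge\ \frac{u-\lambda_\ell}{u}\ \ge\ \frac{m(\lambda^+)-m(\lambda)}{\lambda^+_1}.
\end{equation}

\begin{ex}
For $n=6$ the list is as follows.
\[
\begin{array}{c|ccccccccc}
\lambda&111111&21111&2211&222&321&33&42&51&6\\\hline
m(\lambda)&0&1&2&3&4&6&7&10&15\\
\lambda!&1&2&4&8&12&36&48&120&720
\end{array}
\]
\end{ex}

\begin{prop}\label{peel-prop}
Let $\lambda$ be a nearly balanced partition of $n$ with largest part $s$. If $G(P)$ has $n$ vertices and $m\le m(\lambda)$ edges, then
\begin{equation}\label{peel}
\log f(P)\le1+\log\lambda!-\frac{m(\lambda)-m}{s}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$. By \eqref{step}, replacing $\lambda$ by $\lambda^+$ does not decrease the right side of \eqref{peel}. So we may take $\lambda$ to be the first partition in the list with $m(\lambda)\ge m$. If $m=0$ then $\lambda=(1^n)$ and $f(P)=1$, which also settles $n=1$. Otherwise $s\ge2$, and \eqref{step} applied to the predecessor of $\lambda$ gives
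\begin{equation}\label{close}
0\le m(\lambda)-m<s.
\end{equation}

\vskip.1in
\noindent{\sf Case 1.} Some vertex $v$ of $G(P)$ has degree $i-1$ with $i\ge s$.

Let $\lambda'$ be obtained from $\lambda$ by lowering one part from $s$ to $s-1$. It is a nearly balanced partition of $n-1$ with largest part at most $s$. It has $\lambda'!=\lambda!/s$ and $m(\lambda')=m(\lambda)-s+1$. The graph $G(P-v)$ has $m-i+1\le m(\lambda')$ edges. By Lemma~\ref{delete-lem} and induction,
\[
\log f(P)\le\log i+1+\log\frac{\lambda!}s-\frac{m(\lambda)-m+i-s}{s}.
\]
This implies \eqref{peel}, because $\log(i/s)\le(i-s)/s$.

\vskip.1in
\noindent{\sf Case 2.} Every degree is at most $s-2$, so that $2m\le(s-2)n$.

Replace each of $\lambda_1,\ldots,\lambda_{\ell-1}$ by their mean $a_0$, and put
\[
m_0:=(\ell-1)\binom{a_0}2+\binom{\lambda_\ell}2=m(\lambda)-\frac12\sum_{j<\ell}(\lambda_j-a_0)^2 .
\]
If $\ell=1$, this means $m_0=m(\lambda)$. Since $\Gamma$ is log-convex, $F(n,m_0)\le\lambda!$. If $m\le m_0$, then $f(P)\le F(n,m)\le\lambda!$, and \eqref{peel} follows from \eqref{close}.

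So assume $m_0<m\le m(\lambda)$. Then both $s$ and $s-1$ occur among $\lambda_1,\ldots,\lambda_{\ell-1}$. Writing $b_0:=\lambda_\ell$, we have $b_0\le s-1<a_0$. Let $p$ be the number of parts equal to $s$. The mean minimizes the sum of squared deviations, so
\[
m(\lambda)-m_0\le\frac12\sum_{j<\ell}(\lambda_j-s+1)^2=\frac p2 .
\]
The hypothesis of Case 2 and \eqref{close} give
\[
ps-b_0(s-1-b_0)=\sum_j\lambda_j(\lambda_j-s+1)=2m(\lambda)-(s-2)n<2s .
\]
Hence $p<2+\min(b_0,\,s-1-b_0)$. As $p$ is an integer, we get $p\le2b_0$ and $p\le s-b_0$.

Now keep $r=\ell-1$ fixed in \eqref{rab}, and lower $b$ from $b_0$ to $b_0-1$. Throughout, $a>s-1$. By \eqref{dm}, the quantity $r\binom a2+\binom b2$ rises from $m_0$ by more than $s-b_0-\frac12$, which is at least $p/2$. So on the whole interval $[m_0,m(\lambda)]$, the parameters in \eqref{rab} satisfy $a\ge b_0$ and $b\ge b_0-1$. By \eqref{slope}, the derivative of $\log F(n,\cdot)$ on this interval is at most
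\[
\sum_{j\ge1}\frac1{(j+b_0)(j+b_0-1)}=\frac1{b_0}.
\]
Therefore
\[
\log f(P)+\frac{m(\lambda)-m}s\le\log\lambda!+\frac{m-m_0}{b_0}+\frac{m(\lambda)-m}{b_0}\le\log\lambda!+\frac p{2b_0}\le\log\lambda!+1.\qedhere
\]
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{all-k-thm}]
If a poset $Q$ properly extends a poset $P$, then some cover relation of $Q$ is not a relation of $P$. Deleting it leaves a poset that still extends $P$. So one can pass between $P$ and $Q$ one relation at a time. Remove relations from a weak order of type $\nu$, or add relations to a disjoint union of chains of sizes $\nu_i$, until $G(P)$ has exactly $m$ edges. In either case $f$ does not decrease, so $E\ge\nu!$.

If $m=m(\nu)$, then Proposition~\ref{peel-prop} gives $E\le3\,\nu!$. Otherwise $m<m(\nu^+)$, and with \eqref{step} it gives
\begin{equation}\label{finer}
E\le3\,\nu^+!=3\,\frac{\nu_{\ell-1}+1}{\nu_\ell}\,\nu!\le3n\cdot\nu!.
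\end{equation}
This proves (a).

For (b), suppose first that $\nu=(a,\ldots,a,b)$. Then $F(n,m)=\nu!$, and Theorem~\ref{main-thm} applies.

For balanced $\nu$ we use a random ordering, as in Radhakrishnan's proof \cite{Rad} of Br\'egman's theorem. Delete the elements of $P$ in a uniformly random order, applying Lemma~\ref{delete-lem} each time. If $v$ has degree $d_v$ in $G(P)$, then its degree at the moment of deletion is uniform on $\{0,1,\ldots,d_v\}$. Taking expectations of logarithms,
\[
\log f(P)\le\sum_vg(d_v+1),\qquad\text{where }g(i):=\frac{\log i!}{i}.
\]
The sequence $g$ is concave. Indeed,
\[
g(i+1)-g(i)=\frac1{i(i+1)}\sum_{j=1}^ij\log\Big(1+\frac1j\Big)
\]
is half of a weighted average of the first $i$ terms of a decreasing sequence, and so decreases with $i$. Suppose that the parts of $\nu$ lie in $\{h,h+1\}$ with $h\ge1$. Let $L$ be the affine function that agrees with $g$ at $h$ and $h+1$, so that $g\le L$ on the positive integers. Since $\sum_v(d_v+1)=n+2m=\sum_i\nu_i^2$, we get
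\[
\log f(P)\le\sum_vL(d_v+1)=\sum_i\nu_iL(\nu_i)=\log\nu!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rate-coro}]
Suppose that $m/\binom n2\to\gamma\in(0,1)$, and let $\nu$ be as in Theorem~\ref{all-k-thm}. By \eqref{step} we have $0\le m-m(\nu)<n$, so $\sum_i(\nu_i/n)^2\to\gamma$. Hence $\nu_1\ge(\gamma-o(1))n$. As $\nu$ is nearly balanced, its number of parts stays bounded.

In any subsequential limit of $\nu/n$, the coordinates are all equal except that the last may be smaller. They sum to $1$, and their squares sum to $\gamma$. Apart from zeros, this limit is therefore the vector $(a^r,b)$ that defines $c(\gamma)$. Stirling's formula now gives $(\nu!/n!)^{1/n}\to c(\gamma)$. Apply Theorem~\ref{all-k-thm}(a), with $\gamma=1-\delta$ for $e^+$ and with $\gamma=\delta$ for $e^-$.
\end{proof}

\begin{rem}
The factor $3n$ in Theorem~\ref{all-k-thm}(a) has the right order. For $n\ge3$ one has $e^+(n,1)=n!/2$, while $\nu!=(n-1)!$. On the other hand, if $m/\binom n2\to\gamma\in(0,1)$ and $1/\gamma$ is not an integer, then \eqref{finer} determines $E$ up to a bounded factor.
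\end{rem}

For a nearly balanced $\nu$ that is not covered by Theorem~\ref{all-k-thm}(b), our argument gives only $\nu!\le E\le3\,\nu!$ at $m=m(\nu)$.

\begin{question}
Is $E=\nu!$ whenever $\nu$ is nearly balanced and $m=m(\nu)$?
\end{question}

\end{document}
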